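\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\us}{\mathbb{S}^{n-1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ci}{\mathcal{C}}
\newcommand{\Nu}{\mathcal{N}}
\newcommand{\Srad}{\mathcal{S}_{\mathrm{rad}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Optimal remainder terms for the $L^p$ Caffarelli--Kohn--Nirenberg\\ inequality up to the Felli--Schneider curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stability of the $L^p$ Caffarelli--Kohn--Nirenberg inequality, with exponent below the Sobolev one, in the whole range where its extremals are radial. For $p>1$ we add as a remainder a power of the gradient distance to the extremals. The optimal power is $\max\{2,p\}$ inside this range and $\max\{4,p\}$ on the Felli--Schneider curve that bounds it. This extends the $p=2$ results of \cite{WW} and \cite{FP} to every $p$. For $p=1$ we obtain the quantitative isoperimetric inequality with two power weights, with optimal powers $2$ and $4$. Both results rest on the fact that, past the curve, the best constant leaves the radial one quadratically.
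\end{abstract}

\section{Introduction}
Let $n\geq2$ and $1\leq p<q<p^\star$, where $p^\star:=np/(n-p)$ if $p<n$ and $p^\star:=\infty$ otherwise. For $a<(n-p)/p$, the inequality of Caffarelli, Kohn and Nirenberg \cite{CKN} reads
\begin{equation}\label{CKN}
 \|u\|^p:=\int_{\rn}\frac{|\nabla u|^p}{|x|^{ap}}\,\dd x
 \geq\mathcal S\bigg(\int_{\rn}\frac{|u|^q}{|x|^{bq}}\,\dd x\bigg)^{p/q},
 \qquad b:=a+1-\frac np+\frac nq.
\end{equation}
It holds in the space $\W$ of those $u\in W^{1,p}_{\rm loc}(\rn\setminus\{0\})$ ($BV_{\rm loc}$ if $p=1$) for which both integrals are finite. Let $\mathcal S$ be the best constant, and $\Srad$ the best constant for radial functions. If $p>1$, a theorem of Bliss \cite{Bl} shows that the radial functions attaining $\Srad$ are the elements of
\[
 \mathcal M:=\Big\{c\big(1+\lambda|x|^{\al p/(p-1)}\big)^{-p/(q-p)}:\ c\in\rr,\ \lambda>0\Big\},
 \qquad \al:=\Big(\frac{n-p}{p}-a\Big)\Big(\frac qp-1\Big).
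\]
They are linearly stable exactly when
\begin{equation}\label{FS}
 \Gamma:=\Big(\frac{n-p}{p}-a\Big)^2\Big(\frac qp-1\Big)\Big(q+1-\frac qp\Big)\leq n-1,
\end{equation}
and equality in \eqref{FS} defines the Felli--Schneider curve.

For $p=2$, symmetry breaking was discovered in \cite{CW}. It was shown in \cite{FS} to occur whenever \eqref{FS} fails, and in \cite{DEL} never to occur when \eqref{FS} holds. For $p\neq2$ the necessity of \eqref{FS} is in \cite{CM}, and symmetry in parts of this range is in \cite{ABCMP} and \cite{CC}. The full range was reached very recently by Fan, Li and Zhang \cite{FLZ}, who also settled the isoperimetric case $p=1$, conjectured in \cite{DHHT} and \cite{ABCMP}.

Once the extremals are known, one asks, as Brezis and Lieb \cite{BL} did for Sobolev's inequality, which power of the distance to them can be added as a remainder. For Sobolev's inequality the answer is $2$ if $p=2$ \cite{BE}, and $\max\{2,p\}$ in general \cite{FZ}. For \eqref{CKN} with $p=2$ it is $2$ if $\Gamma<n-1$ \cite{WW}; see \cite{LW} for the size of the constant. On the curve the second variation has zero modes that do not come from any symmetry, and Frank and Peteranderl \cite{FP} found that the answer for $p=2$ becomes $4$. For $p\neq2$, estimates with the power $\max\{2,p\}$ are given in \cite{DT} and \cite{ZZ} for parts of the region $\Gamma<n-1$. We know of no estimate on the curve, with any power, when $p\neq2$.

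\medskip

Our aim is to answer the question throughout \eqref{FS} and for all $p$.

\bigskip\noindent{\bf Theorem A} {\em Let $p>1$ and $\Gamma\leq n-1$. There exists $c=c(n,p,q,a)>0$ such that for all $u\in\W\setminus\{0\}$
\begin{equation}\label{thmA}
 \|u\|^p-\Srad\bigg(\int_{\rn}\frac{|u|^q}{|x|^{bq}}\,\dd x\bigg)^{p/q}
 \geq c\,\|u\|^p\Big(\inf_{v\in\mathcal M}\frac{\|u-v\|}{\|u\|}\Big)^{\beta},
\end{equation}
where $\beta=\max\{2,p\}$ if $\Gamma<n-1$, and $\beta=\max\{4,p\}$ if $\Gamma=n-1$. Moreover, in neither case can $\beta$ be decreased.}

\bigskip

\noindent Thus the doubling of the power seen in \cite{FP} persists for $p<2$ but not for $p>2$. For $p\geq4$ the degeneracy does not affect the power at all.

\medskip

Passing to $p=1$, write $k=-a$ and $l=-bq$. Our assumptions become $l(n-1)/n<k<l+1$, and $\Gamma=(k+n-1)(l+1-k)$. For a set $E$ of locally finite perimeter in $\rn\setminus\{0\}$ put
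\[
 \mathrm{Per}_k(E):=\int_{\partial^*E}|x|^k\,\dd\mathcal H^{n-1},\qquad \mathrm{Vol}_l(E):=\int_E|x|^l\,\dd x,
\]
and let $E^\star$ be the ball centred at the origin with the same $\mathrm{Vol}_l$. The quantitative isoperimetric inequality holds with the power $2$ in the unweighted case \cite{FMP}, and for certain radial weights \cite{FL}. Here the power changes at the threshold.

\bigskip\noindent{\bf Theorem B} {\em Let $l(n-1)/n<k<l+1$ and $\Gamma\leq n-1$. There exists $c=c(n,k,l)>0$ such that, whenever $0<\mathrm{Vol}_l(E)<\infty$,
\begin{equation}\label{thmB}
 \frac{\mathrm{Per}_k(E)}{\mathrm{Per}_k(E^\star)}-1\geq c\Big(\frac{\mathrm{Vol}_l(E\triangle E^\star)}{\mathrm{Vol}_l(E)}\Big)^\beta,
\end{equation}
where $\beta=2$ if $\Gamma<n-1$, and $\beta=4$ if $\Gamma=n-1$. Moreover, in neither case can $\beta$ be decreased.}

\bigskip

Our last result concerns the other side of the curve, where $\mathcal S$ is not explicit. For $p=2$ the branch that bifurcates there is studied in \cite{DE}.

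\bigskip\noindent{\bf Theorem C} {\em Let $p\geq1$. There exist $c,C>0$, depending only on $n,p,q$, such that for $n-1\leq\Gamma\leq n$
\[
 c\,(\Gamma-n+1)^2\leq1-\mathcal S/\Srad\leq C\,(\Gamma-n+1)^2.
\]}

The method comes from the work of Gkikas and Psaradakis \cite{GP} on the series expansion of Hardy's inequality. In \cite[\S3]{GP}, following \cite{AdFT}, an Emden--Fowler transform is used to make two inequalities differ only in the coefficient of the angular gradient, and their best constants are then compared (see also \cite{DELT}). We keep the angular term that this comparison discards. On the curve nothing seems to be gained, since every smaller coefficient breaks the symmetry. We lower the coefficient all the same, by a proportion $\lambda$, and prove that the best constant drops by only $O(\lambda^2)$. Optimizing in $\lambda$, the deficit controls the \emph{square} of the angular energy. The bound $O(\lambda^2)$ is proved for $p=1$, by a differential inequality along the profile curve of a minimizing set, and symmetrization carries it to every $p$. In this way we never expand the $p$-energy to fourth order in a general direction, which its limited smoothness would not allow.

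The remaining estimates use the other tools of \cite{GP}: the ground state transform, a remainder that is both quadratic and $p$-homogeneous, and the splitting off of the spherical mean by Poincar\'e's inequality on $\us$. The last step is a compactness argument on the pattern of \cite{BE} and \cite{FZ}, so the constant in Theorem A is not explicit. The equality $\mathcal S=\Srad$ under \eqref{FS} is the result of \cite{FLZ}. We do not need to assume it, because it is the limiting case of the estimate in \S3.

\medskip

In \S2 we change variables and collect the auxiliary inequalities. The main estimate is in \S3. In \S4 we prove a local estimate near $\mathcal M$, and in \S5 we combine the two to get Theorem A. Theorems B and C are proved in \S6.

\section{Preparative results}
From now on
\begin{itemize}
\item $m:=n-1$, and $\dd\omega$ is the uniform probability measure on $\us$,
\item $N:=pq/(q-p)$, so that $N>\max\{n,p\}$ and $\Gamma=(N-1)\al^2$,
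\item $\al_*:=\sqrt{m/(N-1)}$, so that \eqref{FS} reads $\al\leq\al_*$, and $\gamma:=1-1/N$.
\end{itemize}
The letters $c,C$ denote positive constants that depend only on $n,p,q,a$, unless we say otherwise. We write $f\asymp g$ for $cg\leq f\leq Cg$.

\subsection{The Emden--Fowler variables}
Set $r:=|x|^\al$, $\omega:=x/|x|$ and
\[
 \dd\mu:=r^{N-1}\dd r\,\dd\omega,\qquad D^\omega u:=\frac{\nabla_\omega u}{\al r},\qquad Du=D_\al u:=(u_r,D^\omega u).
\]
All norms $\|\cdot\|_p$, $\|\cdot\|_q$ refer to $\mu$. The two integrals in \eqref{CKN} are constant multiples of $\|Du\|_p^p$ and $\|u\|_q^q$, and both are invariant under the dilations $u\mapsto\lambda^{N/q}u(\lambda r,\omega)$. In the variables $(r,\omega)$ the parameter $a$ appears only through the coefficient of $\nabla_\omega u$. Let $S$ be the best constant in $\|u_r\|_p^p\geq S\|u\|_q^p$ for radial $u$, which does not depend on $\al$. The deficit and the angular energy are
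\[
 I[u]:=\|Du\|_p^p-S\|u\|_q^p,\qquad J[u]:=\int\frac{|D^\omega u|^2}{|Du|^2}\,|Du|^p\,\dd\mu .
\]
For $p=1$ we read $|Du|\,\dd\mu$ as a measure. Since $(1-y)^{p/2}\leq1-y/2$ on $[0,1]$, we have the comparison
\begin{equation}\label{compare}
 \|D_{\al'}u\|_p^p\leq\|D_\al u\|_p^p-\frac\lambda2J[u],\qquad\mbox{if }\ \al'\geq\al\ \mbox{ and }\ \lambda=1-(\al/\al')^2 .
\end{equation}

For sets we put
\[
 P(E)=P_\al(E):=\|D_\al\chi_E\|_1,\qquad V(E):=N\mu(E),\qquad \Ci(\al):=\inf_{0<V(E)<\infty}\frac{P_\al(E)}{V(E)^\gamma}.
\]
The ball $B_R:=\{r<R\}$ has $P=R^{N-1}$ and $V=R^N$, so $\Ci(\al)\leq1$. Sets correspond to the exponents $p=1$, $q=1/\gamma$, which give the same $N$. For these exponents the coarea formula and Minkowski's inequality give $\inf\|Du\|_1/\|u\|_q=N^\gamma\Ci(\al)$ and $S=N^\gamma$. Hence $I[\chi_E]=P(E)-V(E)^\gamma$.

The next lemma is a standard instance of concentration-compactness \cite{Li}. We write $\Sigma_R:=\{R<r<2R\}$.

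\begin{lemma}\label{lem:compact}
Let $p\geq1$ and $\al>0$. For all $u\in\W$
\begin{equation}\label{refined}
 \|u\|_q^q\leq C\|Du\|_p^p\,\sup_{R>0}\|u\|_{L^q(\Sigma_R)}^{q-p},
\end{equation}
where $C$ is uniform for bounded $\al$. Every minimizing sequence for $\|Du\|_p/\|u\|_q$ with $\|u_j\|_q=1$ has a subsequence which, after dilations, converges in $L^q$ to a minimizer $u$. If $p>1$, then also $\|D(u_j-u)\|_p\to0$.
\end{lemma}

\noindent\textbf{Proof.} Hardy's inequality along rays gives $\|u/r\|_p\leq\frac p{N-p}\|Du\|_p$. Sobolev's embedding on $\Sigma_1$ and scaling give
\[
 \|u\|^p_{L^q(\Sigma_R)}\leq C\int_{\Sigma_R}\big(|Du|^p+r^{-p}|u|^p\big)\dd\mu .
\]
Summing over dyadic $R$ we get \eqref{refined}. In particular $S_\al:=\inf\|Du\|_p^p/\|u\|_q^p>0$.

By \eqref{refined} we may dilate so that $\|u_j\|_{L^q(\Sigma_1)}\geq c$. As $q<p^\star$, a subsequence converges in $L^q_{\rm loc}(\rn\setminus\{0\})$ to some $u$ with $y:=\|u\|_q^q\in(0,1]$. Take $0\leq\chi(r)\leq1$ equal to $1$ on $[1/R,R]$, supported in $[R^{-2},R^2]$, with $r|\chi'|\leq1/\log R$. Using $\chi^p+(1-\chi)^p\leq1$ and Hardy's inequality,
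\[
 S_\al\big(\|\chi u_j\|_q^p+\|(1-\chi)u_j\|_q^p\big)\leq\|Du_j\|_p^p+C/\log R .
\]
Letting $j\to\infty$ and then $R\to\infty$ gives $y^{p/q}+(1-y)^{p/q}\leq1$, so $y=1$. Thus $u_j\to u$ in $L^q$, and $u$ is a minimizer by lower semicontinuity. The last claim follows from uniform convexity. \qed

\medskip

The same cut-offs and mollification show that $C_c^\infty(\rn\setminus\{0\})$ is dense in $\W$ when $p>1$.

\subsection{Some calculus facts}
For $p>1$ and vectors $X\neq0$, $Y$, one has (see for instance \cite{PTT})
\begin{equation}\label{vec}
 T_p(X,Y):=|X+Y|^p-|X|^p-p|X|^{p-2}X\cdot Y\asymp(|X|+|Y|)^{p-2}|Y|^2 .
\end{equation}
Accordingly we set $\Psi(y):=(1+y)^{p-2}y^2$ for $y\geq0$, and $\sigma:=\min\{2,p\}>1$. Differentiation shows that $\Psi$ is convex and that $\sigma\Psi(y)\leq y\Psi'(y)\leq\max\{2,p\}\Psi(y)$. Hence $\Psi(2y)\leq C\Psi(y)$ and, for $0<t\leq1$ and $\delta>0$,
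\begin{equation}\label{Psi}
 \Psi(ty)\leq t^\sigma\Psi(y),\qquad \Psi'(v)\,y\leq\delta\Psi(v)+C_\delta\Psi(y).
\end{equation}
For the second inequality, distinguish whether or not $y\leq\delta v/\max\{2,p\}$.

The following fact is needed only for $n=2$.

\begin{lemma}\label{lem:G}
For all $x>1$ there holds $\displaystyle G(x):=\frac{\sqrt x}{\pi}\Big(1+\frac1x\Big)^x\int_0^{\pi/2}\cos^{x-1}\theta\,\dd\theta>1$.
\end{lemma}

\noindent\textbf{Proof.} The integral is a Beta function, with logarithmic derivative $-\sum_{i\geq0}(-1)^i/(x+i)$. Therefore
\[
 (\log G)'(x)=\frac1{2x}+\log\Big(1+\frac1x\Big)-\frac1{x+1}-\sum_{i\geq0}\frac{(-1)^i}{x+i}
 =\int_0^\infty e^{-xy}(1-e^{-y})j(y)\,\dd y,
\]
where $j(y):=\frac1y-\frac1{e^y-1}-\frac1{2(1+e^{-y})}$. Since $2\sinh(y/2)>y$, the function $j$ decreases strictly from $1/4$ to $-1/2$. Let $y_0$ be its zero. Then $(y_0-y)j(y)>0$ for $y\neq y_0$, so $e^{xy_0}(\log G)'(x)$ is strictly increasing. As $(\log G)'(1)=0$ and $G(1)=1$, the claim follows. \qed

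\subsection{Two inequalities via the ground state transform}
Here $p>1$ and $p':=p/(p-1)$. Let $U$ be the positive multiple of $(1+r^{p'})^{-(N-p)/p}$ with $\|U\|_q=1$. It belongs to $\mathcal M$ and solves
\begin{equation}\label{EL}
 -(\varpi U')'=SU^{q-1}r^{N-1},\qquad \varpi:=|U'|^{p-2}r^{N-1}.
\end{equation}
We have $|U''|\leq C|U'|/r$, and
\[
 U\asymp1,\quad|U'|\asymp r^{p'-1}\quad(r\leq1),\qquad\quad U\asymp r|U'|,\quad|U'|^{p-1}\asymp r^{1-N}\quad(r\geq1).
\]
Define $W(r):=1/r$ for $r\leq1$ and $W(r):=|U'|^p$ for $r>1$. Then
\begin{equation}\label{weights}
 |U'|^p+U^q\leq CW,\qquad U^{q-2}\leq Cr^{-2}|U'|^{p-2},\qquad U^q/W\to0\ \mbox{ as }r\to0\mbox{ or }\infty .
\end{equation}
We measure a perturbation $\rho\in\W$ by
\[
 \E(\rho):=\int|U'|^p\,\Psi\big(|D\rho|/|U'|\big)\dd\mu=\int\big(|U'|+|D\rho|\big)^{p-2}|D\rho|^2\dd\mu .
\]
Directly if $p\geq2$, and by H\"older's inequality if $p<2$,
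\begin{equation}\label{Enorm}
 \|D\rho\|_p^{\max\{2,p\}}\leq C\E(\rho)\qquad\mbox{whenever }\|D\rho\|_p\leq1 .
\end{equation}

The first lemma plays the part of the Orlicz-type embeddings of \cite{FZ}.

\begin{lemma}\label{lem:hardy}
For all $\rho\in\W$
\begin{equation}\label{hardy}
 \int W\,\Psi\big(|\rho|/U\big)\dd\mu\leq C\E(\rho),\qquad\int_{\{|\rho|>U\}}|\rho|^q\,\dd\mu\leq C\E(\rho)^{q/p}.
\end{equation}
\end{lemma}

\noindent\textbf{Proof.} For the first inequality we may take $\rho\in C_c^\infty(\rn\setminus\{0\})$, by density and Fatou's lemma. Fix $\omega$ and write $|\rho|=Uv$ and $y:=|D\rho|/|U'|$. Then $-v_r\leq(y-v)|U'|/U$. By $v\Psi'(v)\geq\sigma\Psi(v)$ and \eqref{Psi},
\[
 -\big(U\Psi(v)\big)_r\leq|U'|\big(\Psi(v)-v\Psi'(v)+\Psi'(v)y\big)\leq|U'|\big(-c\Psi(v)+C\Psi(y)\big).
\]
We integrate over $(1,\infty)$, where $|U'|\asymp|U'|^pr^{N-1}$, to get
\[
 \Psi(v(1))+\int_1^\infty W\Psi(v)r^{N-1}\dd r\leq C\int_1^\infty|U'|^p\Psi(y)r^{N-1}\dd r .
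\]
For $r\leq1$ we have $-rv_r\leq Cr^{p'}y$. Since $\sigma p'\geq p'+1$, \eqref{Psi} gives
\[
 -\big(r^{N-1}\Psi(v)\big)_r\leq r^{N-2}\big(-c\Psi(v)+C\Psi(r^{p'}y)\big)\leq r^{N-1}\big(-cW\Psi(v)+C|U'|^p\Psi(y)\big).
\]
We integrate over $(0,1)$, use the bound on $\Psi(v(1))$, and integrate in $\omega$. This proves the first inequality.

For the second, apply \eqref{CKN} to $(|\rho|-U/2)_+$, which exceeds $|\rho|/2$ on $\{|\rho|>U\}$. The $p$-th power of the norm of its gradient is at most
\[
 C\int_{\{|\rho|>U/2\}}|U'|^p\Big(1+\Psi\big(|D\rho|/|U'|\big)\Big)\dd\mu\leq C\E(\rho),
\]
by \eqref{weights} and the first inequality. \qed

\medskip

The second order term in the expansion of $I[U+\phi]$ is $\frac p2Q(\phi)$, where
\[
 Q(\phi):=\int|U'|^{p-2}\big((p-1)\phi_r^2+|D^\omega\phi|^2\big)\dd\mu-S(q-1)\int U^{q-2}\phi^2\dd\mu+S(q-p)\Big(\int U^{q-1}\phi\,\dd\mu\Big)^2 .
\]
Let $\Nu$ be the span of $U$, $rU'$ if $\al<\al_*$, and of $U$, $rU'$, $U'\omega_1,\dots,U'\omega_n$ if $\al=\al_*$.

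\begin{lemma}\label{lem:Q}
Let $\al\leq\al_*$ and suppose $\int\big(|U'|^{p-2}|D\phi|^2+WU^{-2}\phi^2\big)\dd\mu<\infty$. Then $Q(\phi)\geq0$, with equality only if $\phi\in\Nu$.
\end{lemma}

\noindent\textbf{Proof.} Let $\phi_0(r)$ be the spherical mean of $\phi$ and $\phi_1:=\phi-\phi_0$. Then $Q(\phi)=Q(\phi_0)+Q(\phi_1)$.

Dividing \eqref{EL} by $r^{N-1}$ and differentiating, we find
\[
 -(p-1)(\varpi U'')'+(N-1)r^{-2}\varpi U'=S(q-1)U^{q-2}r^{N-1}U'.
\]
Thus the ground state transform by $U'$ gives
\begin{equation}\label{gs}
 \int_0^\infty\!\Big((p-1)\varpi f'^2+\frac{N-1}{r^2}\varpi f^2-S(q-1)U^{q-2}r^{N-1}f^2\Big)\dd r
 =(p-1)\int_0^\infty\!\varpi\,U'^2\big|(f/U')'\big|^2\dd r
\end{equation}
for compactly supported $f$. By \eqref{weights} and a cut-off argument, \eqref{gs} holds whenever $\int\varpi(f'^2+f^2/r^2)\dd r<\infty$. Poincar\'e's inequality on $\us$ gives
\[
 \int|D^\omega\phi_1|^2\dd\omega\geq\frac{m}{\al^2r^2}\int\phi_1^2\,\dd\omega\geq\frac{N-1}{r^2}\int\phi_1^2\,\dd\omega .
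\]
Applying \eqref{gs} on each ray we get $Q(\phi_1)\geq0$. If equality holds and $\phi_1\neq0$, then $\al=\al_*$ and $\phi_1/U'$ is a first spherical harmonic independent of $r$.

Next write $\phi_0=Uv$ and $\dd\nu:=U^qr^{N-1}\dd r$, a probability measure. By \eqref{EL},
\[
 Q(\phi_0)=(p-1)\int_0^\infty\varpi U^2v'^2\,\dd r-S(q-p)\mathrm{Var}_\nu(v).
\]
The boundary term $\varpi UU'v^2$ is bounded by $CWv^2r^N$, so it tends to zero along suitable sequences at both ends. The function $v_1:=-rU'/U-N/q$ is bounded and $v_1'>0$. Differentiating \eqref{EL} along the dilations gives
\[
 -(p-1)(\varpi U^2v_1')'=S(q-p)U^qr^{N-1}v_1 .
\]
Since $\varpi U^2v_1'$ vanishes at $0$ and $\infty$, we have $\int v_1\dd\nu=0$. As in \cite{ChW}, the Cauchy--Schwarz inequality now yields
\begin{align*}
 \mathrm{Var}_\nu(v)&=\iint_{x<y}\big(v(y)-v(x)\big)^2\dd\nu(x)\dd\nu(y)
 \leq\iint_{x<y}\big(v_1(y)-v_1(x)\big)\int_x^y\frac{v'^2}{v_1'}\,\dd r\,\dd\nu(x)\dd\nu(y)\\
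 &=\int_0^\infty\frac{v'^2}{v_1'}\Big(\int_r^\infty v_1\,\dd\nu\Big)\dd r=\frac{p-1}{S(q-p)}\int_0^\infty\varpi U^2v'^2\,\dd r .
\end{align*}
So $Q(\phi_0)\geq0$, with equality only if $v'$ is a multiple of $v_1'$. \qed

\section{The isoperimetric constant beyond the threshold}
In this section the constants depend only on $n$ and $N$, and in Corollary \ref{cor:angular} also on $p$. We set
\[
 A:=(N-1)\al,\qquad\e:=A\al-m=\Gamma-(n-1),\qquad\eta:=A-m\al=(N-n)\al>0 .
\]

\begin{theorem}\label{thm:key}
If $\e\leq0$ then $\Ci(\al)=1$. If $\e>0$ then $\Ci(\al)\geq1-C\e^2$.
\end{theorem}

The first assertion is due to \cite{FLZ}; the second is the one we need. As in \cite{Ch}, we symmetrize a minimizer and follow its profile curve from the outermost point. We use two known facts about the Euclidean perimeter $\mathrm{Per}$.
\begin{itemize}
\item[(F1)] Spherical symmetrization replaces each slice $E\cap\{|x|=R\}$ by the cap of equal area centred at $Re_1$. It does not increase the perimeter in any rotation invariant Borel set \cite[Theorem 1.1]{CPS}.
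\item[(F2)] Suppose that, locally, $\mathrm{Per}(E;B)\leq\mathrm{Per}(F;B)+C\varrho^n$ for all balls $B$ of small radius $\varrho$ and all $F$ with $E\triangle F\Subset B$. Then blow-ups at boundary points subconverge to minimizing cones. The boundary is a $C^{1,1/2}$ hypersurface near each point where a blow-up is a half-space. The other boundary points form a set of Hausdorff dimension at most $n-8$, empty if $n<8$ \cite{Ta}.
\end{itemize}
We work on the cylinder $\rr\times\us$ with its product metric and $t:=\log|x|$, so that $r=e^{\al t}$. Up to a common factor, $P$ is the area with density $e^{At}$ and $V$ is the volume with density $N\al e^{(A+\al)t}$. Let $\theta\in[0,\pi]$ be the angle between $\omega$ and $e_1$.

\begin{lemma}\label{lem:min}
Let $0\leq\e\leq1$. Then $\Ci(\al)$ is attained by an open set $E$ with the following properties.
\begin{itemize}
\item[$(i)$] $E$ is invariant under the orthogonal maps fixing $e_1$. If $(r,\theta)\in E$ and $\theta'<\theta$, then $(r,\theta')\in E$.
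\item[$(ii)$] $V(E)=1$ and $r_0:=\sup_Er\leq C$.
\item[$(iii)$] $\partial E$ is a smooth hypersurface of the cylinder. Its outer unit normal $\nu$ and its mean curvature $h=\operatorname{div}\nu$ satisfy $h+A\,\nu\cdot\partial_t=K$, where $K:=\Ci(\al)Ar$.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof.} We apply Lemma \ref{lem:compact} with $p=1$ to multiples of characteristic functions. The limit is again such a multiple, so a minimizer exists. Also $c\leq\Ci(\al)\leq1$. We dilate so that $V(E)=1$ and symmetrize, using (F1) on annuli.

By \eqref{refined} there is $R$ with $\mu(E\cap\Sigma_R)\geq c$. The embedding $BV(\Sigma_1)\subset L^{n/m}(\Sigma_1)$, scaling and Hardy's inequality give
\[
 R^{N-1}\big(R^{-N}\mu(E\cap\Sigma_R)\big)^{m/n}\leq CP(E)\leq C .
\]
Hence $R^{N/n-1}\leq C$, that is, $R\leq C$. Let $f(\varrho):=V(E\cap B_\varrho)$. For almost every $\varrho$,
\[
 \Ci(\al)\big(f^\gamma+(1-f)^\gamma\big)\leq P(E\cap B_\varrho)+P(E\setminus B_\varrho)=\Ci(\al)+2f'/N .
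\]
As $\int_0^1\big(f^\gamma+(1-f)^\gamma-1\big)^{-1}\dd f<\infty$, the interval on which $0<f<1$ has length at most $C$. Since $f(2R)>0$, this gives $(ii)$.

For every $F$ we have $P(E)\leq P(F)+\Ci(\al)(1-V(F)^\gamma)\leq P(F)+V(E\triangle F)$. The densities are smooth and positive away from the origin. Removing a small ball $B$ of radius $\varrho$ therefore shows $\mathrm{Per}(E;B)\leq C\varrho^{n-1}$ locally, and freezing the density on $B$ gives the hypothesis of (F2).

A singular point off the axis would have an orbit of dimension $n-2$, so there is none. At a point of the axis, with $n\geq8$, a blow-up is an axially symmetric minimizing cone, regular off the axis for the same reason. Its boundary consists of circular cones of zero mean curvature, so it is a half-space. Thus $\partial E$ is of class $C^{1,1/2}$. The equation in $(iii)$ is the Euler--Lagrange equation of $P-\Ci(\al)V^\gamma$, and elliptic regularity gives smoothness. The open representative of $E$ satisfies $(i)$. \qed

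\medskip

By $(i)$, the point $r=r_0$, $\theta=0$ lies on $\partial E$. We follow the profile curve of $\partial E$ from this point, by arclength $\tau\in[0,L)$, until it first returns to the axis; $L=\infty$ if it never does. Write $\nu=w\,\partial_t+s\,\partial_\theta$ with $w=\cos\psi$, $s=\sin\psi$ and $\psi(0)=0$. Property $(i)$ gives $s\geq0$, so $0\leq\psi\leq\pi$. We have
\begin{equation}\label{ode}
 \dot t=-s,\qquad\dot\theta=w,\qquad\dot K=-\al Ks,\qquad h=\dot\psi+(m-1)s\cot\theta=K-Aw .
\end{equation}
Put $K_0:=K(0)$ and $\kappa:=\dot\psi(0)\geq0$. Then $m\kappa=K_0-A$ and $K_0\leq C$.

Let $[0,\tau_1)$ be the largest initial interval of $[0,L)$ on which $\psi<\pi/2$. On it the curve is a graph $r=r(\theta)$, $0\leq\theta<\theta_1$. We will use the following two observations.
\begin{itemize}
\item[(O1)] If $s\leq1/2$ on $[0,\tau_1)$, then $\tau_1=L<\infty$ and $\theta_1=\pi$.
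\item[(O2)] If $\tau_1=L$, then $\widehat E:=\{r<r(\theta)\}$ also attains $\Ci(\al)$. Here, if $L=\infty$, we set $r(\theta):=0$ for $\theta\geq\theta_1$.
\end{itemize}
The first is clear from $\dot\theta=w$. For the second, note that if $L=\infty$ then $\int w\,\dd\tau\leq\pi$ and $s\geq1-w$, so $r\to0$. Hence $r(\theta)$ is continuous on $[0,\pi]$ in both cases, and $\partial\widehat E\subset\partial E$. If some $(r,\theta)\in E$ had $r\geq r(\theta)$, then $r=r(\theta')$ for some $\theta'\leq\theta$, and by $(i)$ the open set $E$ would contain one of its boundary points. So $E\subset\widehat E$, and (O2) follows.

\begin{lemma}\label{lem:slope}
There exists $\e_0=\e_0(n,N)>0$ such that, if $0\leq\e\leq\e_0$, then $\tau_1=L<\infty$ and $s\leq C\sqrt\e$ along the whole curve.
\end{lemma}

\noindent\textbf{Proof.} \emph{Step 1: a differential inequality.} Set
\[
 z:=\dot\psi-s\cot\theta,\qquad M:=(K/K_0)^{m-1}\sin^m\theta\leq1,
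\]
so that
\begin{equation}\label{hz}
 h=z+ms\cot\theta=m\dot\psi-(m-1)z .
\end{equation}
From \eqref{ode} we get $\dot h=As\dot\psi-\al s(h+Aw)$ and $\frac{\dd}{\dd\tau}(s\cot\theta)=wz\cot\theta-sw$. Together with \eqref{hz} these give
\[
 \dot z=\eta s\dot\psi-\e sw+\big((m-1)\al s-mw\cot\theta\big)z .
\]
The last bracket is $-\dot M/M$. Therefore
\begin{equation}\label{Mz}
 \frac{\dd}{\dd\tau}(Mz)=Ms\,(\eta\dot\psi-\e w).
\end{equation}
To remove $\dot\psi$, which has no sign, we introduce
\[
 g(\psi):=\frac1{\sin^{m+1}\psi}\int_0^\psi\sin^{m+1}y\,\dd y,\qquad 0\leq\psi\leq\pi/2 .
\]
This function is smooth, $s/(m+2)\leq g\leq\pi/2$ and $\frac{\dd}{\dd\psi}(sg)=s-mwg$. Thus on $(0,\tau_1)$
\[
 \frac{\dd}{\dd\tau}(Msg)=M\big(s\dot\psi-mwgz-(m-1)\al s^2g\big),
\]
and $\Phi:=M(z-\eta sg)$ satisfies
\[
 \dot\Phi=m\eta gw\,\Phi+M\big(m\eta^2sg^2w+(m-1)\al\eta s^2g-\e sw\big).
\]
We drop the nonnegative term containing $m-1$, divide by $w$ and use Young's inequality:
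\[
 \frac{\dd\Phi}{\dd\theta}-m\eta g\,\Phi\geq M\Big(\frac{m\eta^2}{(m+2)^2}s^3-\e s\Big)\geq cMs^3-C\e^{3/2}.
\]
Since $\Phi(0)=0$, $0\leq g\leq\pi/2$ and $\theta\leq\pi$, we conclude that
\begin{equation}\label{main}
 Mz\geq\Phi\geq c\int_0^\theta Ms^3\,\dd\theta'-C\e^{3/2},\qquad0<\theta<\theta_1 .
\end{equation}

\emph{Step 2: the start of the curve.} Let $y:=K_0-K\geq0$. On $(0,\theta_1)$, \eqref{ode} gives
\begin{equation}\label{graph}
 \frac{\dd}{\dd\theta}\big(s\sin^{m-1}\theta\big)=h\sin^{m-1}\theta,\qquad h=m\kappa-y+A(1-w),\qquad\frac{\dd y}{\dd\theta}=\al K\frac sw .
\end{equation}
Here $0\leq1-w\leq s$, so Gronwall's lemma yields
\begin{equation}\label{gron}
 s\sin^{m-1}\theta\leq e^{A\pi}\kappa\,\theta^m,\qquad0<\theta<\theta_1 .
\end{equation}
Recall that $\kappa\leq C$. By \eqref{gron} and (O1) there is $\theta_0=\theta_0(n,N)>0$ such that $\theta_0<\theta_1$ and $s\leq C\kappa\theta\leq1/2$ on $[0,\theta_0]$. There $y\leq C\kappa\theta^2$, so after decreasing $\theta_0$ we have $y\leq m\kappa/2\leq K_0/2$. Then $h\geq m\kappa/2$ and $K\geq K_0/2$, which give $s\geq c\kappa\theta$ and $M\geq c\theta^m$ on $[0,\theta_0]$. Inserting these in \eqref{main},
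\begin{equation}\label{main2}
 Mz\geq c\kappa^3-C\e^{3/2},\qquad\theta_0\leq\theta<\theta_1 .
\end{equation}

\emph{Step 3: the end of the graph.} By \eqref{hz},
\begin{equation}\label{Mzform}
 Mz=(K/K_0)^{m-1}\sin^{m-1}\theta\,\big(h\sin\theta-ms\cos\theta\big),
\end{equation}
and $h$ is bounded. If $L<\infty$, the curve meets the axis orthogonally, by smoothness and symmetry. Then $s$ and $\sin\theta$ tend to $0$, and so does $Mz$, as $\tau\to L$. We distinguish three cases.

\smallskip

$\bullet$ $\tau_1<L$. Then $\psi(\tau_1)=\pi/2$, and we claim that $z(\tau_1)\leq0$. Suppose not. As long as $\psi\geq\pi/2$ and $z>0$, we have $h=K-Aw>0$. Then $\dot\psi>0$ by \eqref{hz}, and $Mz$ is nondecreasing by \eqref{Mz}. Both conditions therefore persist on $[\tau_1,L)$. In particular $\dot\theta=\cos\psi$ is eventually below a negative constant, so $L<\infty$. This contradicts $Mz\to0$ and proves the claim. Since $z=K-m\cot\theta$ at $\tau_1$, we also get $\theta_1<\pi/2$.

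\smallskip

$\bullet$ $\tau_1=L=\infty$. As we saw, $\int w\,\dd\tau\leq\pi$ and $K\to0$. If $m\geq2$, then $Mz\to0$ by \eqref{Mzform}. Moreover $\theta_1\leq\pi/2$, since otherwise \eqref{ode} would give $\dot\psi\geq-Aw+\delta(1-w)$ for some $\delta>0$ and all large $\tau$, and $\psi$ would be unbounded.

If $m=1$ this case does not occur. Indeed, by \eqref{ode} the quantity $K^{N-1}(N\al w-K)$ is constant, hence zero. Thus $\dot\psi=\al w$, so $\psi=\al\theta$, $r=r_0\cos(\al\theta)$ and $\theta_1=\pi/(2\al)$. It follows that
\[
 P(\widehat E)=\frac{r_0^{N-1}}{\pi\al}\int_0^{\pi/2}\cos^{N-2}\psi\,\dd\psi,\qquad V(\widehat E)=\gamma\,r_0P(\widehat E).
\]
By (O2), $\Ci(\al)^N=G(N-1)\,\al_*/\al$. If $\e_0$ is small this exceeds $1$, by Lemma \ref{lem:G}, which is impossible.

\smallskip

$\bullet$ $\tau_1=L<\infty$. Then $\theta_1=\pi$ and $Mz\to0$.

\smallskip

In every case $\lim_{\tau\uparrow\tau_1}Mz\leq0$, so \eqref{main2} gives
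\begin{equation}\label{kappa}
 \kappa\leq C\sqrt\e .
\end{equation}
In the first two cases $\theta_1\leq\pi/2$. For small $\e_0$, \eqref{gron} and \eqref{kappa} then give $s\leq1/2$ on $[0,\tau_1)$, contrary to (O1). So the third case holds.

\smallskip

\emph{Step 4: the slope.} Let $\bar y:=\sup y\leq K_0$. Since $h\geq-\bar y$, integrating \eqref{graph} from $\theta$ to $\pi$ gives $s\leq\bar y(\pi-\theta)$ on $[\pi/2,\pi]$. Fix $\theta_2=\theta_2(n,N)\in(0,1)$ with $K_0\theta_2\leq1/2$ and $\al K_0\theta_2^2\leq1/2$. By \eqref{gron}, $s\leq C\kappa$ on $[0,\pi-\theta_2]$. So $s\leq1/2$ everywhere if $\e_0$ is small, and
\[
 \bar y\leq2\al K_0\int_0^\pi s\,\dd\theta\leq C\kappa+\al K_0\theta_2^2\,\bar y\leq C\kappa+\bar y/2 .
\]
Hence $\bar y\leq C\kappa$, and $s\leq C\kappa\leq C\sqrt\e$ on $[0,\pi]$. \qed

\medskip

\noindent\textbf{Proof of Theorem \ref{thm:key}.} If $\e=0$, Lemma \ref{lem:slope} shows that $\widehat E$ is a ball $B_R$, so $\Ci(\al_*)=1$. As $\Ci$ is nonincreasing, $\Ci(\al)=1$ for $\al\leq\al_*$. Let $0<\e\leq\e_0$. We keep $\widehat E$ fixed in the variables $(r,\omega)$ and use $(\al/\al_*)^2=1+\e/m$ to get
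\[
 V(\widehat E)^\gamma\leq P_{\al_*}(\widehat E)\leq\sup\sqrt{1+\e s^2/m}\;P_\al(\widehat E)\leq(1+C\e^2)\,\Ci(\al)\,V(\widehat E)^\gamma .
\]
This is the claim. For $\e>\e_0$ it suffices to enlarge $C$. \qed

\begin{corollary}\label{cor:angular}
Let $p\geq1$ and $u\in\W\setminus\{0\}$. For every $\al>0$,
\begin{equation}\label{transfer}
 \|D_\al u\|_p^p\geq\Ci(\al)^pS\|u\|_q^p .
\end{equation}
Moreover,
\begin{equation}\label{angular}
 I[u]\geq\frac12\Big(1-\frac{\al^2}{\al_*^2}\Big)J[u]\quad\mbox{if }\al<\al_*,\qquad\quad I[u]\geq c\,\frac{J[u]^2}{\|Du\|_p^p}\quad\mbox{if }\al=\al_* .
\end{equation}
\end{corollary}

\noindent\textbf{Proof.} For $p=1$, \eqref{transfer} was noted in \S2.1. For $p>1$ we may take $u\in C_c^\infty(\rn\setminus\{0\})$. Let $u^*$ be the radial nonincreasing function that is $\mu$-equimeasurable with $|u|$. Then $P_\al(\{|u|>y\})\geq\Ci(\al)P(\{u^*>y\})$ for $y>0$. The coarea formula and H\"older's inequality give $\|D_\al u\|_p\geq\Ci(\al)\|u^*_r\|_p$, exactly as in \cite{T}, and \eqref{transfer} follows.

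Now let $\al\leq\al_*$ and $\|Du\|_p=1$, so that $J[u]\leq1$ and $S\|u\|_q^p\leq1$. By \eqref{compare}, and \eqref{transfer} for $\al'$,
\[
 \frac\lambda2J[u]\leq I[u]+1-\Ci(\al')^p .
\]
If $\al<\al_*$ we take $\al'=\al_*$. If $\al=\al_*$, the value of $\e$ at $\al'$ is $m\lambda/(1-\lambda)$. So Theorem \ref{thm:key} gives $1-\Ci(\al')^p\leq C_1\lambda^2$ for $\lambda\leq1/2$, with some $C_1\geq1$. The choice $\lambda=J[u]/(4C_1)$ yields $I[u]\geq J[u]^2/(16C_1)$. \qed

\medskip

In particular, if $p>1$ and $\al\leq\al_*$, then $I\geq0$, and $I[u]=0$ forces $u$ to be radial, hence in $\mathcal M$.

\section{A local estimate}
Let $p>1$ and $\al\leq\al_*$. To reach the optimal power when $\al=\al_*$, we expand not around $U$ but around a family of almost extremals. Fix a smooth $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For small $\xi\in\rn$ set
\[
 U_\xi:=U+Z_\xi,\qquad Z_\xi:=\chi\Big(\frac r{\Lambda|\xi|}\Big)U'(r)\,\xi\cdot\omega,\qquad Z_0:=0 .
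\]
We have $|Z_\xi|\leq C|\xi|U$ and $|DZ_\xi|\leq C_0|\xi||U'|/r$, with $C_0$ independent of $\Lambda$. We choose $\Lambda:=2C_0$, so that
\begin{equation}\label{Zxi}
 U_\xi\asymp U,\qquad|DZ_\xi|\leq|U'|/2,\qquad\|DZ_\xi\|_p\leq C|\xi| .
\end{equation}
When $\al<\al_*$ we always take $\xi=0$.

\begin{lemma}\label{lem:Uxi}
Let $\al=\al_*$. For small $\xi$ we have
\[
 I[U_\xi]\leq C|\xi|^4,\qquad J[U_\xi]\geq c|\xi|^2,\qquad\|D^\omega U_\xi\|_p\geq c|\xi| .
\]
\end{lemma}

\noindent\textbf{Proof.} The last two bounds follow by integrating over $\Sigma_1$ only. For the first, note that
\[
 N+p'>p+p'\geq4,
\]
so that $\int|U'|^pr^{-4}\dd\mu<\infty$. By \eqref{Zxi} we may expand $|DU+DZ_\xi|^p$ and $(U+Z_\xi)^q$ to third order, with errors $O(|\xi|^4|U'|^pr^{-4})$ and $O(|\xi|^4U^q)$. The terms of order one and three are odd under $\omega\mapsto-\omega$ and integrate to zero. Hence $I[U_\xi]=\frac p2Q(Z_\xi)+O(|\xi|^4)$. Since $m/\al_*^2=N-1$, identity \eqref{gs} gives
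\[
 Q(Z_\xi)\leq C\int_{\Lambda|\xi|}^{2\Lambda|\xi|}|U'|^pr^{N-1}\dd r\leq C|\xi|^{N+p'}\leq C|\xi|^4 ,
\]
and the lemma follows. \qed

\medskip

Fix a nonzero $0\leq\zeta\in C_c^\infty(1,2)$ and put $\langle\phi,\tilde\phi\rangle:=\int\zeta(r)\phi\tilde\phi\,\dd\mu$. This is a scalar product on $\Nu$, whose elements are real analytic. Below, orthogonality refers to it.

\begin{theorem}\label{thm:local}
There exists $\delta_0>0$ such that, if $\rho\in\W$, $\rho\perp\Nu$ and $|\xi|+\|D\rho\|_p\leq\delta_0$, then
\[
 \E(\rho)\leq C\big(I[U_\xi+\rho]+|\xi|^4\big).
\]
\end{theorem}

\noindent\textbf{Proof.} Write
\[
 \mathcal R_\xi(\rho):=I[U_\xi+\rho]-I[U_\xi]-I'[U_\xi]\rho=\int T_p(DU_\xi,D\rho)\,\dd\mu-S\,\mathcal T_\xi(\rho),
\]
where $\mathcal T_\xi(\rho)\geq0$ is the corresponding remainder of the convex functional $\|\cdot\|_q^p$. By \eqref{vec} and \eqref{Zxi},
\begin{equation}\label{TE}
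 \mathcal R_\xi(\rho)\leq\int T_p(DU_\xi,D\rho)\,\dd\mu\asymp\E(\rho).
\end{equation}
We claim that, for $\delta_0$ small,
\begin{equation}\label{coercive}
 \mathcal R_\xi(\rho)\geq c_1\E(\rho).
\end{equation}
This implies the theorem. Indeed, for $0<t\leq1$, \eqref{TE} and \eqref{Psi} give
\[
 0\leq I[U_\xi+t\rho]\leq I[U_\xi]+tI'[U_\xi]\rho+Ct^\sigma\E(\rho).
\]
Fix $t$ with $Ct^{\sigma-1}\leq c_1/2$. Then $I'[U_\xi]\rho\geq-C|\xi|^4-\frac{c_1}2\E(\rho)$ by Lemma \ref{lem:Uxi}. Adding \eqref{coercive} and $I[U_\xi]\geq0$ we get $I[U_\xi+\rho]\geq\frac{c_1}2\E(\rho)-C|\xi|^4$.

Suppose \eqref{coercive} fails. Then there are $\xi_j\to0$ and $\rho_j\perp\Nu$ with $e_j^2:=\E(\rho_j)\to0$, $0<e_j\leq1$, and
\begin{equation}\label{contra}
 \limsup_{j\to\infty}e_j^{-2}\mathcal R_{\xi_j}(\rho_j)\leq0 .
\end{equation}
Put $U_j:=U_{\xi_j}$ and $\phi_j:=\rho_j/e_j$. On each compact annulus $\Sigma$, Lemma \ref{lem:hardy} gives
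\begin{equation}\label{locbound}
 \int_\Sigma\big(\Psi(|\rho_j|)+\Psi(|D\rho_j|)\big)\dd\mu\leq C_\Sigma\,e_j^2 .
\end{equation}
As $y^\sigma\leq1+2e_j^{-2}\Psi(e_jy)$, the sequence $\phi_j$ is bounded in $W^{1,\sigma}(\Sigma)$. Along a subsequence, $\phi_j\to\phi$ weakly in $W^{1,\sigma}_{\rm loc}$ and almost everywhere. Then $\phi\perp\Nu$, and $\int WU^{-2}\phi^2\dd\mu<\infty$ by \eqref{hardy} and Fatou's lemma.

\smallskip

\emph{The gradient term.} Let $F_j:=\Sigma\cap\{|D\rho_j|\leq e_j^{1/2}\}$. Then $\mu(\Sigma\setminus F_j)\to0$, so $\chi_{\Sigma\setminus F_j}D\phi_j\to0$ in $L^1$ because $\sigma>1$. The sequence $\chi_{F_j}D\phi_j$ is bounded in $L^2(\Sigma)$ by \eqref{locbound}, so it converges weakly there to $D\phi$. Uniformly on $F_j$, Taylor's formula gives
\[
 T_p(DU_j,D\rho_j)=\big(1+o(1)\big)\frac p2|U'|^{p-2}\big((p-1)(\partial_r\rho_j)^2+|D^\omega\rho_j|^2\big).
\]
Since $T_p\geq0$ and $\Sigma$ is arbitrary, lower semicontinuity yields
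\begin{equation}\label{lsc}
 \liminf_{j\to\infty}e_j^{-2}\int T_p(DU_j,D\rho_j)\,\dd\mu\geq\frac p2\int|U'|^{p-2}\big((p-1)\phi_r^2+|D^\omega\phi|^2\big)\dd\mu .
\end{equation}
In particular the last integral is finite, by \eqref{TE}.

\smallskip

\emph{The $L^q$ term.} We have
\[
 \|U_j+\rho_j\|_q^q=\|U_j\|_q^q+qe_j\int U_j^{q-1}\phi_j\,\dd\mu+\int T_q(U_j,\rho_j)\,\dd\mu .
\]
By \eqref{hardy}, the set $\{|\rho_j|>U\}$ contributes $O(e_j^{2q/p})=o(e_j^2)$ to each of the last two terms. On its complement,
\[
 e_j^{-2}T_q(U_j,\rho_j)+U^{q-2}\phi_j^2\leq Ce_j^{-2}U^q\Psi\big(|\rho_j|/U\big).
\]
The functions on the right are bounded in $L^1(\mu)$ and have uniformly small integrals near $r=0$ and $r=\infty$, by \eqref{hardy} and \eqref{weights}. They are also equi-integrable on each $\Sigma$. Indeed, \eqref{Psi} and \eqref{locbound} show that $e_j^{-2}\Psi(|\rho_j|)$ is bounded in $W^{1,1}(\Sigma)\subset L^{n/m}(\Sigma)$. So Vitali's theorem gives
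\[
 e_j^{-2}\int T_q(U_j,\rho_j)\,\dd\mu\to\frac{q(q-1)}2\int U^{q-2}\phi^2\dd\mu,\qquad\int U_j^{q-1}\phi_j\,\dd\mu\to\int U^{q-1}\phi\,\dd\mu .
\]
Expanding the power $p/q$ and using $\|U_j\|_q\to1$, we obtain
\begin{equation}\label{Tlim}
 e_j^{-2}\mathcal T_{\xi_j}(\rho_j)\to\frac p2\Big((q-1)\int U^{q-2}\phi^2\dd\mu-(q-p)\Big(\int U^{q-1}\phi\,\dd\mu\Big)^2\Big).
\end{equation}

Now \eqref{contra}, \eqref{lsc} and \eqref{Tlim} give $Q(\phi)\leq0$. By Lemma \ref{lem:Q} we have $\phi\in\Nu$, and so $\phi=0$. The limit in \eqref{Tlim} is then zero, and \eqref{contra} contradicts $\int T_p(DU_j,D\rho_j)\dd\mu\geq ce_j^2$. \qed

\section{Proof of Theorem A}
Write $d(u):=\inf_{v\in\mathcal M}\|D(u-v)\|_p/\|Du\|_p\leq1$. If \eqref{thmA} fails, there are $u_j$ with $\|u_j\|_q=1$, $d(u_j)>0$ and
\begin{equation}\label{fail}
 I[u_j]/\|Du_j\|_p^p=o\big(d(u_j)^\beta\big).
\end{equation}
Both sides are invariant under dilations and under multiplication by constants. The sequence is minimizing. By Lemma \ref{lem:compact} and the remark after Corollary \ref{cor:angular}, we may assume $\|D(u_j-U)\|_p\to0$.

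Consider the two equations
\[
 \big\langle c\,u(\lambda r,\omega)-U,\,U\big\rangle=0,\qquad\big\langle c\,u(\lambda r,\omega)-U,\,rU'\big\rangle=0 .
\]
Their left hand sides are $C^1$ in $(c,\lambda,u)$, as one sees by moving the dilation onto the smooth factor. Their Jacobian in $(c,\lambda)$ at $(1,1,U)$ is the Gram matrix of $U$ and $rU'$. By the implicit function theorem they can be solved for $u=u_j$ with $(c_j,\lambda_j)\to(1,1)$. So we may assume in addition that $u_j-U$ is orthogonal to $U$ and $rU'$. From now on $u=u_j$ with $j$ large.

\medskip

$\bullet$ $\al<\al_*$. Theorem \ref{thm:local} and \eqref{Enorm}, with $\rho=u-U$, give $\|D(u-U)\|_p^{\max\{2,p\}}\leq CI[u]$. This contradicts \eqref{fail}.

\medskip

$\bullet$ $\al=\al_*$. Define $\xi$ by $\xi_i:=\langle u,U'\omega_i\rangle/\langle U'\omega_i,U'\omega_i\rangle$, and set $\rho:=u-U_\xi$. Then $\xi\to0$ and $\|D\rho\|_p\to0$ as $j\to\infty$. Since $Z_\xi=U'\,\xi\cdot\omega$ on $\Sigma_1$, we have $\rho\perp\Nu$. Theorem \ref{thm:local} gives
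\begin{equation}\label{Erho}
 \E(\rho)\leq C\big(I[u]+|\xi|^4\big).
\end{equation}
It is here that \S3 enters, to bound $\xi$. From $m\int u\,\omega_i\,\dd\omega=\int\nabla_\omega u\cdot\nabla_\omega\omega_i\,\dd\omega$ we get
\[
 |\xi|\leq C\int_{\Sigma_1}|D^\omega u|\,\dd\mu .
\]
On the part of $\Sigma_1$ where $|D\rho|\leq|U'|/4$ we have $|Du|\asymp1$, by \eqref{Zxi}. By the Cauchy--Schwarz inequality this part contributes at most $CJ[u]^{1/2}$. On the rest, $|Du|\leq C|D\rho|\leq C\Psi(|D\rho|/|U'|)$. Hence, by \eqref{angular} and \eqref{Erho},
\[
 |\xi|\leq CJ[u]^{1/2}+C\E(\rho)\leq C\big(I[u]^{1/4}+I[u]+|\xi|^4\big).
\]
As $\xi$ and $I[u]$ are small, $|\xi|\leq CI[u]^{1/4}$, and then $\E(\rho)\leq CI[u]$. By \eqref{Zxi} and \eqref{Enorm},
\[
 \|D(u-U)\|_p\leq C|\xi|+\|D\rho\|_p\leq C\big(I[u]^{1/4}+I[u]^{1/\max\{2,p\}}\big)\leq CI[u]^{1/\max\{4,p\}} .
\]
This contradicts \eqref{fail}, and \eqref{thmA} is proved.

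\medskip

We turn to the optimality of $\beta$. The elements of $\mathcal M$ are radial, so $d(u)\geq\|D^\omega u\|_p/\|Du\|_p$. Fix a nonradial $\phi\in C_c^\infty(\Sigma_1)$. Since $I[U]=0$ and $I'[U]=0$, \eqref{TE} gives $I[U+t\phi]\leq Ct^2$ for small $t>0$, while $d(U+t\phi)\geq ct$. Thus $\beta\geq2$ is necessary.

If $p>2$, let $\phi_R$ be the dilate of $\phi$ that is supported in $\Sigma_R$ and has the same norms. Then $d(U+t\phi_R)\geq ct$ and
\[
 I[U+t\phi_R]\leq C\E(t\phi_R)\leq Ct^p+Ct^2\|U'\|_{L^p(\Sigma_R)}^{p-2}.
\]
Letting $R\to\infty$ and then $t\to0$ shows that $\beta\geq p$ is necessary. Finally, if $\al=\al_*$, Lemma \ref{lem:Uxi} gives $I[U_\xi]\leq C|\xi|^4$ and $d(U_\xi)\geq c|\xi|$, so $\beta\geq4$ is necessary. \qed

\section{Proof of Theorems B and C}
\noindent\textbf{Proof of Theorem B.} Here $p=1$, $\al=l+1-k$ and $N=(l+n)/\al$. The quantities $\mathrm{Per}_k$ and $\mathrm{Vol}_l$ are constant multiples of $P$ and $V$. By scaling we take $V(E)=1$, so that $E^\star=B_1$. We may assume that $\delta:=P(E)-1\leq1$. By \eqref{angular}, $J:=J[\chi_E]\leq C\delta^{2/\beta}$. It therefore suffices to show that
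\begin{equation}\label{asym}
 V(E\triangle B_1)\leq C\big(\delta+J^{1/2}\big).
\end{equation}

Let $v(r)\in[0,1]$ be the spherical mean of $\chi_E$, and let $\Pi(r)$ be the perimeter in $\us$ of the slice of $E$ at $r$. By slicing and the Cauchy--Schwarz inequality,
\[
 \int_0^\infty r^{N-1}|\dd v|\leq P(E)\leq2,\qquad\int_0^\infty r^{N-2}\Pi(r)\,\dd r\leq C\|D^\omega\chi_E\|_1\leq CJ^{1/2}.
\]
The first bound and $V(E)<\infty$ give $v\leq2r^{1-N}$. Hence $rv^{1/m}\leq C$, because $N-1>m$. The isoperimetric inequality on $\us$ gives $v(1-v)\leq Cv^{1/m}\Pi\leq C\Pi/r$. So the radial sets $E_y:=\{v>y\}$ satisfy
\[
 X:=\int_0^1V(E\triangle E_y)\,\dd y=2N\int_0^\infty v(1-v)r^{N-1}\dd r\leq CJ^{1/2},
\]
and $\int_0^1P(E_y)\,\dd y\leq1+\delta$ by the coarea formula. Choose $y\in(0,1)$ with
\[
 P(E_y)-1+2V(E\triangle E_y)\leq\delta+2X .
\]
Let $R$ be the essential supremum of $r$ on $E_y$, with $R:=0$ if $E_y$ is null. Then
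\[
 P(E_y)\geq R^{N-1}\geq V(E_y)^\gamma\geq1-V(E\triangle E_y).
\]
The last two displays give $V(E\triangle E_y)\leq\delta+2X$ and $R^{N-1}\leq1+\delta+2X$. Consequently
\[
 V(E\triangle B_1)=2V(E\setminus B_1)\leq2V(E\setminus E_y)+2(R^N-1)_+\leq C(\delta+X),
\]
which proves \eqref{asym}.

For the optimality, take $F_\xi:=\{r<1+\xi\cdot\omega\}$ with $\xi$ small. With $f:=\xi\cdot\omega$,
\[
 P(F_\xi)=\int(1+f)^{N-2}\sqrt{(1+f)^2+\al^{-2}|\nabla_\omega f|^2}\,\dd\omega,\qquad V(F_\xi)=\int(1+f)^N\dd\omega .
\]
Both are smooth and even in $\xi$, and expanding them gives
\begin{equation}\label{Fxi}
 P(F_\xi)-V(F_\xi)^\gamma=\frac1{2n}\Big(\frac m{\al^2}-(N-1)\Big)|\xi|^2+O(|\xi|^4).
\end{equation}
The quadratic term vanishes for $\al=\al_*$. The ball $F_\xi^\star$ has radius $1+O(|\xi|^2)$, so $V(F_\xi\triangle F_\xi^\star)\geq c|\xi|$. Hence neither power can be decreased. \qed

\medskip

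\noindent\textbf{Proof of Theorem C.} Let $\e=\Gamma-(n-1)\in[0,1]$. By \eqref{transfer} and Theorem \ref{thm:key},
\[
 \mathcal S/\Srad\geq\Ci(\al)^p\geq1-C\e^2 .
\]
For the other bound, let $u:=U_\xi$ if $p>1$ and $u:=\chi_{F_\xi}$ if $p=1$, and compute $I$ and $J$ at $\al_*$. Then $I[u]\leq C|\xi|^4$, $J[u]\geq c|\xi|^2$ and $\|u\|_q\asymp1$. For $p>1$ this is Lemma \ref{lem:Uxi}, and for $p=1$ it follows from \eqref{Fxi} and the form of $F_\xi$. We apply \eqref{compare} to the pair $\al_*\leq\al$, for which $\lambda=\e/(m+\e)$, and get
\[
 \|D_\al u\|_p^p-S\|u\|_q^p\leq C|\xi|^4-c\,\e|\xi|^2 .
\]
Taking for $|\xi|^2$ a small multiple of $\e$ gives $\mathcal S/\Srad\leq1-c\e^2$. \qed

\end{document}
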